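\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newtheorem*{conjecture}{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\Dp}{D_{\rm p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{{\em et al.}}

\title{Long MDS Symbol-Pair Codes over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chee, Ji, Kiah, Wang and Yin (2013) conjectured that maximum distance separable (MDS) symbol-pair codes of given length $n$ and pair-distance $d$ exist over every sufficiently large alphabet. We prove the conjecture with a nearly linear bound. When $d$ or $n-d$ is fixed, such codes exist over every alphabet of size $q\ge n^{1+o(1)}$, however $q$ factorizes. The corresponding statement for classical MDS codes is open even in dimension two. For prime powers $q$, we also obtain linear MDS symbol-pair codes of length $\Omega(q^{1+2/(d-3)})$ for every fixed $d\ge5$, and of length $\Omega(q^2)$ for $d=7$. Earlier constructions for fixed $d\ge7$ have length $O(q)$.
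\end{abstract}

\section{Introduction}

In a symbol-pair read channel, symbols are written one at a time, but each read returns two adjacent symbols. Cassuto and Blaum \cite{CB} proposed this model for dense storage media and showed that error correction in it is governed by the pair-distance. Chee \etal{} \cite{Chee} proved that a $q$-ary code of length $n$ and pair-distance $d$ has at most $q^{n-d+2}$ codewords, and called the codes attaining this bound MDS. Their paper raises two questions: how long can these codes be, and over which alphabets do they exist?

Most later work concerns the first question over finite fields. Lengths of order $q^2$ are known for $d\ge n-2$ \cite{Chee} and for $d\in\{5,6\}$ \cite{Kai,Ding}. For fixed $d\ge7$, there are constructions from elliptic curves \cite{Ding}, cyclic codes \cite{MaLuo,He} and matrix-product codes \cite{Luo}. All those known to us have length $O(q)$; a recent table is given in \cite{He}.

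Less is known about the second question. Multiplying codes over finite fields gives codes over composite alphabets, but their length is limited by the smallest prime-power factor of $q$. Chee \etal{} conjectured that for given $n$ and $d$ every large $q$ is admissible, and wrote $q(n,d)$ for the threshold. They determined it for $d\le4$, for $d=n$, and for seven further pairs with $n\le10$. Finiteness of $q(n,d)$ can be deduced from the existence of classical MDS codes over all large alphabets, which follows from Keevash's theorem on partite designs \cite{Keevash} (see also Blanchard \cite{Blanchard}). That deduction leaves the threshold unspecified.

The main result of this paper, Theorem \ref{thm:main}, is that
\[
q(n,d)\le n^{1+o(1)}\qquad\text{whenever $d$ or $n-d$ is fixed.}
\]
Thus in these two regimes every alphabet supports MDS symbol-pair codes almost as long as Reed--Solomon codes. In the Hamming metric, the case of dimension two would already require $q^{1-o(1)}$ mutually orthogonal Latin squares of every large order $q$; compare Beth's bound $q^{1/14.8}$ \cite{Beth}. On the first question, we show that over finite fields the length can be superlinear in $q$ for every fixed $d$.

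Both results rest on one observation: the Singleton-type bound is tight only on intervals, and a set of positions with $t$ runs leaves $t-1$ symbols to spare. Over a field, a greedy argument of Gilbert--Varshamov type uses this slack, much as in the work of Guruswami, Xing and Yuan \cite{GXY} on locally repairable codes. Over a general alphabet, we start from a product of linear codes and add to each factor a nonlinear function of the others. These terms are arranged so that on any interval they can be removed one after another, as in a Feistel network. The nonlinear functions are a version of almost linear hashing \cite{Dietz,BDP}.

Section II fixes notation and collects the standard tools. Section III treats finite fields. Section IV treats arbitrary alphabets and proves the main theorem. Three auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}

Let $\Sigma$ be an alphabet of size $q\ge 2$. The positions of a word in $\Sigma^n$ are the elements of $\ZZ_n$. The {\em pair-distance} of $\vu,\vv\in\Sigma^n$ is
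\[
\Dp(\vu,\vv)=|\{i\in\ZZ_n:(u_i,u_{i+1})\ne(v_i,v_{i+1})\}|,
\]
and the pair-distance of a code is the least pair-distance between distinct codewords.

\begin{thm}[Chee \etal{} \cite{Chee}]\label{thm:singleton}
Let $2\le d\le n$. A code $\C\subseteq\Sigma^n$ of pair-distance at least $d$ has at most $q^{n-d+2}$ codewords.
\end{thm}

An {\em MDS $(n,d)_q$-symbol-pair code} has pair-distance $d$ and size $q^{n-d+2}$. By Theorem \ref{thm:singleton}, to construct one it suffices to find at least $q^{n-d+2}$ words with pair-distance at least $d$. Such codes exist for all $q$ when $d\le4$ or $d=n$ \cite{Chee}. We write
\[
r=d-2,\qquad k=n-r,
\]
and call $k$ the {\em dimension}, also for nonlinear codes.

An {\em interval} is a set of cyclically consecutive positions. The {\em runs} of a proper subset of $\ZZ_n$ are its maximal intervals.

\begin{defn}
An {\em error pattern} is a nonempty proper subset $Z$ of $\ZZ_n$ whose number $t$ of runs satisfies $|Z|\le r+1-t$.
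\end{defn}

Since $t\le|Z|$, an error pattern has at most $(r+1)/2$ runs. For fixed $d$, a given position lies in $O(n^{t-1})$ error patterns with $t$ runs.

\begin{lem}\label{lem:patterns}
Let $\vu\ne\vv$ and $\Dp(\vu,\vv)<d\le n$.
\begin{enumerate}[(i)]
\item The set of positions where $\vu$ and $\vv$ differ is an error pattern.
\item The words agree on $E\cup(E+1)$ for some set $E$ of $k-1$ positions. If $E$ has $t$ runs, then $|E\cup(E+1)|=k+t-1$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Words that differ everywhere have pair-distance $n$. Words that differ exactly on a proper subset $Z$ with $t$ runs have pair-distance $|Z|+t$, which gives (i). For (ii), at least $n-d+1=k-1$ pairs agree, and each run of $E$ contributes one further position to $E\cup(E+1)$.
\end{IEEEproof}

The next lemma is an integral form of the existence of optimal codes for one wrap-around burst of erasures \cite{HT}. A proof is included in the Appendix.

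\begin{lem}\label{lem:cyclic}
For $1\le\mu\le n$ there are $n$ vectors in $\ZZ^\mu$, indexed by $\ZZ_n$, such that those in any interval of $\mu$ positions form a basis of $\ZZ^\mu$.
\end{lem}

We also use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}.

\begin{thm}\label{thm:lll}
Consider finitely many events, each determined by some of a collection of independent random variables. Write $B\sim B'$ if $B\ne B'$ and their sets of variables intersect. If there are weights $x_B\in[0,1)$ with
\[
\Pr[B]\le x_B\prod_{B'\sim B}(1-x_{B'})\qquad\text{for all $B$,}
\]
then with positive probability none of the events occurs.
\end{thm}

\section{Linear MDS Symbol-Pair Codes of Superlinear Length}

In this section $q$ is a prime power. Suppose that $h_0,\ldots,h_{n-1}\in\FF_q^r$ are such that the vectors indexed by any error pattern are linearly independent. By Lemma \ref{lem:patterns}(i), the code with these parity-check columns is an MDS $(n,d)_q$-symbol-pair code.

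\subsection{Codes of Every Pair-Distance}

\begin{thm}\label{thm:field}
For each $d\ge5$ there is a constant $c_d>0$ such that a linear MDS $(n,d)_q$-symbol-pair code exists whenever $q$ is a prime power and
\[
d\le n\le c_d\,q^{1+1/\lfloor(d-3)/2\rfloor}.
\]
\end{thm}

\begin{IEEEproof}
Put $T=\lfloor(d-1)/2\rfloor$, so that the exponent is $T/(T-1)$. By taking $c_d<1$ small we may assume that $q$ is large, since otherwise the range of $n$ is empty.

Choose $h_0,h_1,\ldots$ in turn, keeping the vectors already chosen within each error pattern independent. An error pattern with $t$ runs that contains $i$ forbids at most $q^{r-t}$ values of $h_i$. Hence the proportion of forbidden values is
\[
O\Big(\sum_{t=1}^{T}n^{t-1}q^{-t}\Big)=O(q^{-1}+c_d),
\]
with an implied constant depending only on $d$. This is less than one.
\end{IEEEproof}

\subsection{Codes of Pair-Distance Seven}

Ding \etal{} \cite{Ding} obtained quadratic length for $d=6$ by ordering the points of an ovoid. For $d=7$ we use the columns of a BCH parity-check matrix.

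\begin{prop}\label{prop:seven}
There is a constant $c>0$ such that a linear MDS $(n,7)_q$-symbol-pair code exists whenever $q$ is a prime power and $7\le n\le cq^2$.
\end{prop}

\begin{IEEEproof}
Again we may assume that $q$ is large. For $z\in\FF_{q^2}$ let $\nu(z)=(1,z,z^2)\in\FF_q\times\FF_{q^2}\times\FF_{q^2}\cong\FF_q^5$. Any three distinct vectors $\nu(z)$ are independent, by the Vandermonde determinant. Identify $\FF_{q^2}$ with the plane $\FF_q^2$. The five coordinates of $\nu$ are then linearly independent polynomials of degree at most two. In particular, a hyperplane contains at most $2q$ of the vectors $\nu(z)$.

For distinct $z_1,z_2,z_3$, the points $z$ with $\nu(z)$ in the span of the $\nu(z_i)$ are the common zeros of two independent combinations $P_1,P_2$ of these polynomials. If $P_1,P_2$ are coprime, there are at most four such points by B\'ezout's theorem. Otherwise $P_i=LL_i$, where $L$ has degree one and $L_1,L_2$ are independent of degree at most one. If $L_1,L_2$ had a common zero, the quadratic parts of $P_1,P_2$ would be independent. Both coordinates of $z^2$ would then vanish in the direction of the line $L=0$, which is impossible. So all the points lie on this line.

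Let $h_i=\nu(z_i)$ with the $z_i$ independent and uniform. By the above, four of these vectors are dependent with probability $O(q^{-2})$, and five with probability $O(q^{-1})$. Take as bad events the coincidences $z_i=z_j$ and the dependence of the vectors in an error pattern of size four or five. Patterns of size four have at most two runs, and those of size five have one. Thus the events involving a given position have total probability $O(q^{-1}+nq^{-2})$. For small $c$, Theorem \ref{thm:lll} applies with $x_B=2\Pr[B]$.
\end{IEEEproof}

\section{Construction of MDS Symbol-Pair Codes over Arbitrary Alphabets}

From now on $q$ is any integer. We turn to the following problem.

\begin{conjecture}[Chee \etal{} \cite{Chee}]
For each pair $2\le d\le n$, MDS $(n,d)_q$-symbol-pair codes exist for all but finitely many $q$.
\end{conjecture}

Linear codes over $\ZZ_q$ cannot settle it, because for even $q$ the codewords with entries in $\{0,q/2\}$ would form a binary MDS symbol-pair code. The following example shows how one spare symbol can hide a small factor of $q$.

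\begin{exa}
Let $p\ge\max\{n,s^k\}$ be a prime power. Take distinct $\alpha_i\in\FF_p$, an injection $\lambda:\ZZ_s^k\to\FF_p$, and vectors $g_i\in\ZZ^k$ from Lemma \ref{lem:cyclic}. For $x\in\ZZ_s^k$ and a polynomial $P$ over $\FF_p$ of degree less than $k$, put
\[
u_i=\big(\langle g_i,x\rangle,\ \lambda(x)\alpha_i^k+P(\alpha_i)\big).
\]
Any interval of $k$ positions determines $x$ and then $P$. Any $k+1$ positions determine $\lambda(x)$ and $P$. By Lemma \ref{lem:patterns}(ii), this is an MDS $(n,n-k+2)_{sp}$-symbol-pair code.
\end{exa}

In general $q$ has no dominant prime-power factor, and its factors must protect one another. We set up the common tools in Subsection \ref{sec:tools}, and give the two constructions in Subsections \ref{sec:high} and \ref{sec:low}.

\subsection{Layers, Blocks and Hash Functions}\label{sec:tools}

Fix $0<\eps<1$ and a positive integer $\mu$, which will be $r$ or $k$. Put
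\[
\delta=\frac{\eps}{10\mu},\qquad \Lambda=\lceil2\mu/\delta\rceil,\qquad M=32\Lambda4^{\Lambda}.
\]
Throughout, $q$ is sufficiently large and $\mu\le n\le q^{1-\eps}$. Asymptotic notation refers to $q\to\infty$ with $\eps$ and $\mu$ fixed, and is uniform in $n$.

\begin{lem}\label{lem:layers}
There are an integer $q_0\le q^{2\delta}$ and finite commutative rings $R_1,\ldots,R_\ell$, with $1\le\ell\le1/\delta$ and $q=q_0|R_1|\cdots|R_\ell|$, such that for each $j$:
\begin{enumerate}[(i)]
\item $|R_j|\ge q^\delta$, and every nonzero ideal $J$ of $R_j$ has $|J|\ge q^{-2\delta}|R_j|$;
\item $R_j$ is a product of $o(\log q)$ local rings, its {\em components}, whose residue fields have at least $M$ elements;
\item $R_j$ has $q^{o(1)}$ ideals, and its additive group is a product of $o(\log q)$ cyclic groups.
\end{enumerate}
\end{lem}

The proof is in the Appendix. We put $R_0=\ZZ_{q_0}$ and take $\Sigma=R_0\times R_1\times\cdots\times R_\ell$. A word $\vu$ then consists of {\em layers} $\vu^j\in R_j^n$. Unless stated otherwise, $j$ and $j'$ range over $1,\ldots,\ell$.

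For $v\in R_j^w$, let $J(v)$ be the ideal generated by the entries of $v$. We use two facts repeatedly. If $g$ is uniform in $R_j^w$, then $\langle g,v\rangle$ is uniform in $J(v)$. Also, at most $|J|^w$ vectors $v$ have $J(v)=J$.

Call a set of positions {\em short} if it is contained in an interval of at most $\Lambda$ positions.

\begin{lem}\label{lem:blocks}
For each $j$ there is a partition of $\ZZ_n$ into short intervals, called {\em $j$-blocks}, with the following property. Every interval of at most $\mu$ positions lies in a single $j$-block for all $j$ with at most one exception.
\end{lem}

\begin{IEEEproof}
Let $N=\lfloor n/(\ell\mu)\rfloor$. If $N=0$, take $\ZZ_n$ as the only $j$-block. Otherwise cut $\ZZ_n$ into $N\ell$ intervals, each with between $\mu$ and $2\mu$ positions, and number the cuts consecutively. Form the $j$-blocks using only the cuts whose number is congruent to $j$ modulo $\ell$. Each block has at most $2\ell\mu\le\Lambda$ positions. An interval of at most $\mu$ positions crosses at most one cut.
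\end{IEEEproof}

Next, let $G=\ZZ_{m_1}\times\cdots\times\ZZ_{m_\kappa}$ and $G'=\ZZ_{n_1}\times\cdots\times\ZZ_{n_{\kappa'}}$. For $x\in G$, let $\tilde x\in\ZZ^\kappa$ be its vector of least nonnegative residues.

\begin{defn}
A {\em random hash function} $\theta:G\to G'$ is obtained by choosing $\alpha_1,\ldots,\alpha_{\kappa'}$ independently and uniformly from $[0,1)^\kappa$ and setting
\[
\theta(x)_s=\lfloor n_s\langle\alpha_s,\tilde x\rangle\rfloor\bmod n_s\qquad(1\le s\le\kappa').
\]
\end{defn}

\begin{lem}\label{lem:hash}
For each nonzero $e\in G$ there is a list of at most $2^{\kappa+\kappa'}$ random variables, determined by the $\alpha_s$ and each uniformly distributed on $G'$, that contains $\theta(x+e)-\theta(x)$ among its values for every $x\in G$.
\end{lem}

\begin{IEEEproof}
The vector $z=\widetilde{x+e}-\tilde x$ is one of at most $2^\kappa$ nonzero integer vectors that depend only on $e$. The $s$th coordinate of $\theta(x+e)-\theta(x)$ is $\lfloor n_s\langle\alpha_s,z\rangle\rfloor+\beta_s$ with $\beta_s\in\{0,1\}$. For fixed $z\ne0$, the numbers $\langle\alpha_s,z\rangle$ are independent and uniform modulo one. So each choice of $z$ and $(\beta_s)$ gives a uniform element of $G'$.
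\end{IEEEproof}

We call these random variables the {\em candidates} for $e$. For $e=0$ the only candidate is zero. The domain and range of every hash function below are products of $O(1)$ of the rings $R_0,\ldots,R_\ell$. By Lemma \ref{lem:layers}(iii), there are then only $q^{o(1)}$ candidates for each $e$. This lets us take union bounds over differences of words, as for a linear code, instead of over pairs of words.

We apply the local lemma in the following form, which is proved in the Appendix.

\begin{lem}\label{lem:avoid}
Attach to each position some random objects, all mutually independent, including a uniform vector over each $R_j$. Consider events of two kinds.
\begin{enumerate}[(i)]
\item For each component $A$ of each $R_j$ and each short set $T$, there is at most one event. It has probability at most $4/M$ and is determined by the $A$-parts of the vectors attached to $T$.
\item Every other event is determined by the objects attached to a set of $O(1)$ positions, its {\em scope}. For each position, the events whose scope contains it have total probability at most $q^{-\eta}$, where $\eta>0$ is a constant.
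\end{enumerate}
Then for large $q$ there is an outcome in which none of the events occurs.
\end{lem}

In both constructions, a hash function belonging to a block is attached to one position of that block. The scope of an event concerning a set $Z$ is the union of the blocks that meet $Z$.

\subsection{MDS Symbol-Pair Codes of Fixed Pair-Distance}\label{sec:high}

Fix $d\ge5$ and let $\mu=r$. We construct a nonlinear syndrome map $S:\Sigma^n\to\Sigma^r$ whose fibers have pair-distance at least $d$. Put
\[
b=\lfloor(r-1)/2\rfloor,\qquad a=r-b.
\]
Then $2a>r$, and every error pattern has at most $b+1$ runs.

Let $h_i^0\in R_0^r$ be the reductions of the vectors of Lemma \ref{lem:cyclic}. Choose the following independently.
\begin{itemize}
\item For each $j$ and each position $i$, choose a uniform vector $h_i^j=(f_i^j,g_i^j)\in R_j^a\times R_j^b$ and a random hash function $\psi_i^j:R_0\to R_j^r$.
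\item For each $j\ne j'$ and each $j'$-block $I$, choose a random hash function $\theta_{j',I}^j:R_{j'}^a\to R_j^b$.
\end{itemize}
For a $j$-block $I$, define the partial syndrome $\sigma_I^j(\vu)=\sum_{i\in I}u_i^jf_i^j$. Let $S=(S^0,S^1,\ldots,S^\ell)$, where
\begin{align*}
S^0(\vu)&=\sum_iu_i^0h_i^0,\\
S^j(\vu)&=\sum_iu_i^jh_i^j+\sum_i\psi_i^j(u_i^0)+\Big(0,\ \sum_{j'\ne j}\ \sum_{\text{$j'$-blocks }I}\theta_{j',I}^j\big(\sigma_I^{j'}(\vu)\big)\Big).
\end{align*}
Thus the last $b$ checks of each layer are altered by the partial syndromes of the other layers. We impose the following condition.

\begin{enumerate}[(A)]
\item For each $j$ and each short set $T$, the vectors $h_i^j$ ($i\in T$) are linearly independent over $R_j$ if $|T|\le r$, and the vectors $f_i^j$ ($i\in T$) are linearly independent over $R_j$ if $|T|\le a$.
\end{enumerate}

Call a word $\ve$ {\em visible} if $\ve^0\ne0$, or if $\sigma_I^j(\ve)\ne0$ for some $j$ and some $j$-block $I$.

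\begin{lem}\label{lem:highdet}
Assume (A). If $S(\vu)=S(\vv)$ and the support $Z$ of $\ve=\vv-\vu$ is an error pattern, then $\ve$ is visible and $Z$ has at least two runs.
\end{lem}

\begin{IEEEproof}
Suppose that $\ve$ is not visible. Then all hash terms in $S(\vv)-S(\vu)$ cancel, so $\sum_ie_i^jh_i^j=0$ for every $j$. Choose $j$ with $\ve^j\ne0$. Since all $\sigma_I^j(\ve)$ vanish, (A) shows that every $j$-block meeting the support of $\ve^j$ contains more than $a$ of its points. As $|Z|\le r<2a$, there is only one such block. But then $\sum_ie_i^jh_i^j=0$ contradicts (A).

Now suppose that $Z$ is an interval. It has at most $r$ positions, so $S^0(\vu)=S^0(\vv)$ gives $\ve^0=0$. The first $a$ coordinates of $S^j$ then give $\sum_I\sigma_I^j(\ve)=0$ for each $j$. By Lemma \ref{lem:blocks}, there is an index $j^*$ such that $Z$ lies in a single $j$-block for every $j\ne j^*$. For these $j$ the sum has at most one nonzero term, so every $\sigma_I^j(\ve)$ is zero. Hence the hash terms in $S^{j^*}(\vv)-S^{j^*}(\vu)$ cancel, and (A) gives $\ve^{j^*}=0$. So $\ve$ is not visible, a contradiction.
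\end{IEEEproof}

For an error pattern $Z$ with $t\ge2$ runs, let $B_Z$ be the event that $S(\vu)=S(\vv)$ for some words whose difference is visible and has support $Z$.

\begin{lem}\label{lem:highprob}
We have $\Pr[B_Z]\le q^{-(t-1)+\eps/2}$.
\end{lem}

\begin{IEEEproof}
Let $w=|Z|\le r+1-t$ and $\ve=\vv-\vu$. Only $O(1)$ hash functions can contribute to $S(\vv)-S(\vu)$. Once $\ve$ and the $f_i^j$ are fixed, so are the differences of their arguments. We may then replace each hash difference by one of its candidates, at the cost of a factor $q^{o(1)}$ in the union bound. There are two cases.

\begin{enumerate}[(i)]
\item {\em The case $\ve^0\ne0$}:

Condition on all the vectors $h_i^j$. Fix $\ve$, which has at most $q^w$ possible values, and fix a position $i$ with $e_i^0\ne0$. The candidates from $\psi_i^1,\ldots,\psi_i^\ell$ are uniform, and independent of each other and of the remaining terms. So the equations $S^j(\vu)=S^j(\vv)$ all hold with probability $\prod_j|R_j|^{-r}=(q_0/q)^r$. This case contributes at most
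\[
q^{w+o(1)}(q_0/q)^r\le q^{-(t-1)+2\delta r+o(1)}.
\]

\item {\em The case $\ve^0=0$}:

The first $a$ coordinates give $\sum_ie_i^jf_i^j=0$ for every $j$. The expected number of words $\ve$ supported in $Z$ that have $\ve^0=0$ and satisfy these equations is
\begin{equation}\label{eq:kernel}
\prod_j\sum_{v\in R_j^w}|J(v)|^{-a}\le\prod_j\sum_J|J|^{w-a}\le q^{o(1)}\prod_j|R_j|^{b-t+1},
\end{equation}
where $J$ ranges over the ideals of $R_j$. Here we used $w-a\le b-t+1$ and $b-t+1\ge0$.

Condition on the $f_i^j$, and fix such a word $\ve$ that is visible, say $\sigma_I^{j^*}(\ve)\ne0$. Consider the last $b$ coordinates of the equations. For $j\ne j^*$, they contain a candidate from $\theta_{j^*,I}^j$, which is uniform on $R_j^b$. For $j=j^*$, they contain $\sum_ie_i^{j^*}g_i^{j^*}$, which is uniform on $J^b$ for a nonzero ideal $J$ of $R_{j^*}$. These $\ell$ terms are independent of each other and of the remaining terms. By Lemma \ref{lem:layers}(i), the equations hold with probability at most $q^{2\delta b}\prod_j|R_j|^{-b}$. Together with \eqref{eq:kernel}, this case contributes at most
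\[
q^{2\delta b+o(1)}(q_0/q)^{t-1}\le q^{-(t-1)+4\delta b+o(1)}.
\]
\end{enumerate}
Since $4\delta b\le2\delta r=\eps/5$, the lemma follows.
\end{IEEEproof}

\begin{prop}\label{prop:high}
Fix $d\ge5$ and $0<\eps<1$. For every sufficiently large integer $q$ and every $n$ with $d\le n\le q^{1-\eps}$, the space $\Sigma^n$ can be partitioned into MDS $(n,d)_q$-symbol-pair codes.
\end{prop}

\begin{IEEEproof}
Vectors over $R_j$ are independent if they are independent over the residue field of every component, since a maximal minor is then a unit in each component. At most $s$ uniform vectors in $F^s$, for a finite field $F$, are dependent with probability at most $2/|F|$. Thus (A) holds provided that certain events of the first kind in Lemma \ref{lem:avoid} are avoided.

As events of the second kind take the $B_Z$. A given position lies in the scope of $O(n^{t-1})$ of those with $t$ runs. By Lemma \ref{lem:highprob} and $n\le q^{1-\eps}$, their total probability over all $t\ge2$ is $O(q^{-\eps/2})$. Hence there is an outcome in which (A) holds and no $B_Z$ occurs.

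By Lemmas \ref{lem:patterns}(i) and \ref{lem:highdet}, distinct words in a fiber of $S$ have pair-distance at least $d$. There are at most $q^r$ fibers, and each has at most $q^{n-r}$ words by Theorem \ref{thm:singleton}. So each has exactly $q^{n-r}$ words.
\end{IEEEproof}

\subsection{MDS Symbol-Pair Codes of Fixed Dimension}\label{sec:low}

Fix $k\ge3$ and let $\mu=k$. This time we construct an encoder. A {\em message} consists of $x^0\in R_0^k$ together with $x^j\in R_j^{k-1}$ and $c^j\in R_j$ for each $j$. There are $q^k$ messages. Write $x^{-j}$ for the tuple of the $x^{j'}$ with $1\le j'\le\ell$ and $j'\ne j$.

Let $g_i^0\in R_0^k$ be the reductions of the vectors of Lemma \ref{lem:cyclic}. Choose the following independently.
\begin{itemize}
\item For each $j$ and each position $i$, choose a uniform vector $g_i^j\in R_j^{k-1}$ and a random hash function $\psi_i^j:R_0^k\to R_j$.
\item For each $j$ and each $j$-block $I$, choose a random hash function $\theta_I^j:\prod_{j'\ne j}R_{j'}^{k-1}\to R_j$.
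\end{itemize}
Encode a message as the word $\vu$ given by
\begin{align*}
u_i^0&=\langle g_i^0,x^0\rangle,\\
u_i^j&=\langle g_i^j,x^j\rangle+c^j+\psi_i^j(x^0)+\theta_{I(i)}^j(x^{-j}),
\end{align*}
where $I(i)$ is the $j$-block containing $i$. We impose the following condition.

\begin{enumerate}[(A)]
\setcounter{enumi}{1}
\item For each $j$ and each short set $T$ of $k$ positions, the matrix with rows $(g_i^j,1)$, $i\in T$, is invertible over $R_j$.
\end{enumerate}

Call a set {\em tame} if it is short and lies in a single $j$-block for all $j$ with at most one exception.

\begin{lem}\label{lem:lowdet}
Assume (B). If two messages have the same $x^0$ and their codewords agree on a tame set $Z$ with $|Z|\ge k$, then the messages are equal. In particular, any interval of $k$ positions determines the message.
\end{lem}

\begin{IEEEproof}
Let $Z$ lie in a single $j$-block for every $j\ne j^*$. For these $j$, the difference of the hash terms in layer $j$ is constant on $Z$, so (B) shows that the messages have the same $x^j$. The hash terms in layer $j^*$ therefore cancel, and (B) shows that the messages have the same $x^{j^*}$. Now all hash terms cancel, so the $c^j$ agree as well. Finally, an interval of $k$ positions determines $x^0$, and it is tame by Lemma \ref{lem:blocks}.
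\end{IEEEproof}

Let $E$ be a set of $k-1$ positions with $t\ge2$ runs, and let $Z=E\cup(E+1)$. Let $B_E$ be the event that the codewords of two messages with different $x^0$ agree on $Z$. Let $B'_E$ be the event that the codewords of two distinct messages with the same $x^0$ agree on $Z$. Define $s_j$ as the smaller of $t$ and the number of $j$-blocks meeting $Z$, and put $s=\min_js_j$.

\begin{lem}\label{lem:lowprob}
The following hold.
\begin{enumerate}[(i)]
\item $\Pr[B_E]\le q^{-(t-1)+\eps/2}$.
\item If $s\ge2$, then $\Pr[B'_E]\le q^{-(s-1)+\eps/2}$.
\item If $s=1$ and $Z$ is not tame, then $\Pr[B'_E]\le q^{-\delta/2}$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
For each difference of two messages, we again replace the hash differences on $Z$ by candidates, at the cost of a factor $q^{o(1)}$.

For (i), there are at most $q^k$ differences. The candidates from the $\psi_i^j$ with $i\in Z$ are independent and uniform. Since $|Z|=k+t-1\le2k$,
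\[
\Pr[B_E]\le q^{k+o(1)}(q_0/q)^{k+t-1}\le q^{-(t-1)+4\delta k+o(1)},
\]
and $4\delta k=2\eps/5$.

For (ii) and (iii), let $v^j$ be the difference of the two vectors $x^j$. Some $v^{j^*}$ is nonzero, since otherwise all hash terms cancel and the messages are equal. Fix $j^*$, the vectors $v^j$, and candidates $\xi_I^j$ for the differences of the $\theta_I^j$. Fix also $i_0\in Z$. Eliminating the difference of the $c^j$ leaves, in layer $j$, the $k+t-2$ equations
\begin{equation}\label{eq:low}
\langle g_i^j-g_{i_0}^j,v^j\rangle+\xi_{I(i)}^j-\xi_{I(i_0)}^j=0\qquad(i\in Z\setminus\{i_0\}).
\end{equation}
The systems for different layers involve disjoint sets of random objects.

Put $J=J(v^j)$. Given $g_{i_0}^j$ and the hash functions, the equations \eqref{eq:low} are independent events, each of probability at most $1/|J|$. Summing over $v^{j^*}\ne0$, layer $j^*$ contributes at most
\[
\sum_{J\ne0}|J|^{k-1}|J|^{-(k+t-2)}=\sum_{J\ne0}|J|^{1-t}.
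\]
For $j\ne j^*$, the argument of $\theta_I^j$ has a nonzero difference, so the $\xi_I^j$ are independent and uniform. Choose $s_j-1$ positions of $Z$ that, together with $i_0$, lie in distinct $j$-blocks. Their equations hold with probability $|R_j|^{1-s_j}$. Given the hash functions and the vectors at these $s_j$ positions, the other equations hold with probability at most $|J|^{-(k+t-1-s_j)}$. Summing over $v^j$, layer $j$ contributes at most
\[
|R_j|^{1-s_j}\sum_J|J|^{s_j-t}\le q^{o(1)}|R_j|^{1-s_j}.
\]
Consequently
\begin{equation}\label{eq:lowbound}
\Pr[B'_E]\le q^{o(1)}\max_{j^*,\,J}\ |J|^{1-t}\prod_{j\ne j^*}|R_j|^{1-s_j},
\end{equation}
where $J$ ranges over the nonzero ideals of $R_{j^*}$.

If $s\ge2$, Lemma \ref{lem:layers}(i) bounds \eqref{eq:lowbound} by $q^{o(1)}(q^{2\delta}q_0/q)^{s-1}\le q^{-(s-1)+4\delta k+o(1)}$, which gives (ii). If $s=1$, then $Z$ lies in one block and is short. If it is not tame, then $s_j\ge2$ for at least two indices $j$, one of which differs from $j^*$. Since $|R_j|\ge q^\delta$, the bound \eqref{eq:lowbound} is at most $q^{-\delta+o(1)}$, which gives (iii).
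\end{IEEEproof}

\begin{prop}\label{prop:low}
Fix $k\ge3$ and $0<\eps<1$. For every sufficiently large integer $q$ and every $n$ with $k\le n\le q^{1-\eps}$, there is an MDS $(n,n-k+2)_q$-symbol-pair code.
\end{prop}

\begin{IEEEproof}
The matrix in (B) is singular over a given residue field with probability at most $2/M$. So (B) holds provided that certain events of the first kind in Lemma \ref{lem:avoid} are avoided.

As events of the second kind take all $B_E$, and those $B'_E$ for which $Z$ is not tame. A given position lies in the scope of $O(n^{t-1})$ events $B_E$ with $t$ runs. It lies in the scope of $O(n^{s-1})$ events $B'_E$ with a given value of $s$, because $E$ then has $s$ runs or is covered by $s$ blocks. By Lemma \ref{lem:lowprob}, all these events have total probability $O(q^{-\eps/2}+q^{-\delta/2})$. Hence there is an outcome in which (B) holds and none of them occurs.

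In this outcome, the codewords of distinct messages cannot agree on $E\cup(E+1)$ for any set $E$ of $k-1$ positions. If $E$ has one run, this is Lemma \ref{lem:lowdet}. If it has more, it follows from the avoidance of $B_E$, together with the avoidance of $B'_E$ or, for tame sets, Lemma \ref{lem:lowdet}. Thus there are $q^k$ distinct codewords, and their pair-distance is at least $n-k+2$ by Lemma \ref{lem:patterns}(ii).
\end{IEEEproof}

\subsection{Existence over All Large Alphabets}

\begin{thm}\label{thm:main}
For every positive integer $m$ and every $0<\eps<1$ there is a number $q_1(m,\eps)$ with the following property. For every integer $q\ge q_1(m,\eps)$, an MDS $(n,d)_q$-symbol-pair code exists whenever
\[
2\le d\le n\le q^{1-\eps}\qquad\text{and}\qquad\min\{d,n-d\}\le m.
\]
\end{thm}

\begin{IEEEproof}
The cases $d\le4$ and $d=n$ are in \cite{Chee}. For the others, apply Proposition \ref{prop:high} to each $d$ with $5\le d\le m$, and Proposition \ref{prop:low} to each $k$ with $3\le k\le m+2$.
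\end{IEEEproof}

Recall that $q(n,d)$ is the least integer from which on every alphabet size admits an MDS $(n,d)_q$-symbol-pair code.

\begin{cor}
The conjecture of Chee \etal{} is true. Moreover, $q(n,d)\le n^{1+o(1)}$ as $n\to\infty$ with $d$ or $n-d$ fixed.
\end{cor}

\begin{IEEEproof}
With $m=\max\{1,\min\{d,n-d\}\}$, Theorem \ref{thm:main} gives $q(n,d)\le\lceil\max\{q_1(m,\eps),\,n^{1/(1-\eps)}\}\rceil$ for every $0<\eps<1$.
\end{IEEEproof}

\section{Conclusion}

When the pair-distance or the dimension is fixed, we have shown that MDS symbol-pair codes of length $q^{1-o(1)}$ exist over every alphabet. Over finite fields, we have shown that their length can be superlinear in $q$ for every fixed pair-distance.

We have not determined the order of $q(n,d)$, although some power of $n$ is necessary for fixed $d\ge5$. Indeed, a code of pair-distance $d$ has Hamming distance at least $d/2$, so it corrects $s=\lfloor(d-1)/4\rfloor$ ordinary errors. For an MDS symbol-pair code the sphere-packing bound gives $\binom ns(q-1)^s\le q^{d-2}$, whence $q(n,d)=\Omega(n^{1/5})$. Our proof of Theorem \ref{thm:main} is probabilistic, and its constant $q_1(m,\eps)$ grows quickly with $m$. It remains open whether $q(n,d)$ is bounded by one polynomial in $n$ for all $d$.

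\appendix[Proofs of the Auxiliary Lemmas]

\begin{IEEEproof}[Proof of Lemma \ref{lem:cyclic}]
Call $(n,\mu)$ good if there is a $\mu\times n$ integer matrix in which any $\mu$ cyclically consecutive columns have determinant $\pm1$. The identity matrix shows that $(n,n)$ is good.

Suppose that $(n,\mu)$ is good. Prefixing a copy of the first $\mu$ columns shows that $(n+\mu,\mu)$ is good. If $\mu<n$, the integer kernel of the matrix projects bijectively onto $\ZZ^W$ for every interval $W$ of $n-\mu$ positions. A matrix whose rows form a basis of this kernel shows that $(n,n-\mu)$ is good.

Now use induction on $n+\mu$. For $\mu<n$, derive $(n,\mu)$ from $(n-\mu,\mu)$ if $n\ge2\mu$, and from $(n,n-\mu)$ otherwise.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:layers}]
The Galois ring ${\rm GR}(p^e,\gamma)$ is a commutative local ring with additive group $\ZZ_{p^e}^\gamma$, residue field of size $p^\gamma$, and exactly $e+1$ ideals \cite{Wan}. Fix $\gamma$ with $2^\gamma\ge M$. For a prime $p$, put $\gamma_p=\gamma$ if $p<M$ and $\gamma_p=1$ otherwise. Call $p^{\gamma_p}$ an atom; every atom is at least $M$.

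Write $q$ as a product of atoms and a factor of size at most $M^{\gamma M}$. For large $q$, every atom exceeding $q^\delta$ is a prime $p$, and each occurrence of such an atom gives a ring $R_j=\FF_p$. Collect the other atoms greedily into groups whose products lie between $q^\delta$ and $q^{2\delta}$, leaving over a product less than $q^\delta$. To each group assign the product of the rings ${\rm GR}(p^{e_p},\gamma_p)$, where $e_p\ge1$ is the number of times that $p^{\gamma_p}$ occurs in the group. Let $q_0$ be the unused part of $q$. Then $q_0\le M^{\gamma M}q^\delta\le q^{2\delta}<q$, so $\ell\ge1$.

Each $R_j$ has at least $q^\delta$ elements, so $\ell\le1/\delta$. Each is either a field or has at most $q^{2\delta}$ elements, which gives (i). If $q$ has $\omega$ distinct prime factors, then $R_j$ has at most $\omega$ components, and its additive group is a product of at most $\gamma\omega$ cyclic groups. The number of its ideals is at most the number of divisors of $q$. Since $\omega=o(\log q)$ and $q$ has $q^{o(1)}$ divisors, (ii) and (iii) follow.
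\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:avoid}]
The parts of a uniform vector in the different components are independent, so we treat them as separate variables. Apply Theorem \ref{thm:lll} with weight $8/M$ for events of the first kind, and weight $q^{\eta/2}\Pr[B]$ for events $B$ of the second kind. For any event, its neighbors of the second kind have total weight $O(q^{-\eta/2})$, so they contribute a factor $1-o(1)$ to the product.

Each position lies in at most $4^\Lambda$ short sets. An event of the first kind involves only one component, so it has at most $\Lambda4^\Lambda$ neighbors of the first kind. These contribute a factor of at least $1-8\Lambda4^\Lambda/M=3/4$. The required inequality holds because $(8/M)(3/4)(1-o(1))\ge4/M$.

By Lemma \ref{lem:layers}(ii), an event of the second kind has $o(\log q)$ neighbors of the first kind. These contribute a factor of at least $2^{-o(\log q)}=q^{-o(1)}$. The required inequality holds because $q^{\eta/2-o(1)}\ge1$.
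\end{IEEEproof}

\end{document}
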